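# Universal quantum computation in a uniform digital Ising magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gate-based quantum computers can now run Trotterized Ising dynamics accurately enough to conserve energy. The evidence that such dynamics is classically hard has been the failure of particular algorithms, and newer algorithms have since reproduced the experiments. Here we give a complexity-theoretic proof of hardness. We consider the nearest-neighbor transverse-field Ising model on a triangular lattice with periodic boundary conditions, one coupling $J$, one static field $h$ and no longitudinal field. Estimating its order-parameter correlations, or the magnetization of one spin, after evolution from a product state is BQP-complete. This holds at every fixed Trotter step $0<|J|dt<\pi/6$, including the experimental value $0.25$, and for continuous time evolution. The hard instances have inverse-polynomial field and conserve energy throughout the run. The computation is written entirely into the initial state, and is executed by a single kink moving along a domain wall.

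## I. Introduction

Digitized time evolution generically heats a quantum magnet, but heating can be postponed by a long prethermal regime in which energy is nearly conserved [1,2]. Haghshenas *et al.* [3] reached this regime with up to 56 trapped-ion qubits, simulating the transverse-field Ising model (TFIM) on square and triangular tori. They argued that energy-conserving digital dynamics can be out of classical reach, on the basis of extensive tensor-network, neural-network and Pauli-propagation benchmarks. Their hardest data have since been reproduced by a rescaling heuristic [4], and then by tensor-network calculations extending past the duration of the experiment [5]. A later experiment with up to 74 qubits [6] has also been matched [7]. Benchmarks cannot decide whether an efficient classical algorithm exists for these circuits in general.

Existing hardness proofs need resources that such experiments do not use. Static TFIM dynamics is BQP-complete when the couplings and both fields are programmed site by site [8]. Werner [9] makes the transverse field uniform, but needs a programmed time dependence for it, together with site-dependent longitudinal terms. Translation-invariant static Hamiltonians can be universal, but the standard constructions use engineered interactions between particles with many levels [10]. Other static constructions use spatially patterned qubit interactions [11] or a designed fermionic impurity [12].

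Here we show that the uniform, static TFIM needs none of these additions. Its dynamics on the triangular lattice is BQP-complete, for the circuit, step size, family of initial states and order parameter of Ref. [3]. To our knowledge this is the first such result for a translation-invariant, time-independent, nearest-neighbor TFIM.

## II. Digitized Ising dynamics

On an $L\times L$ triangular torus with $N=L^2$ spins, let

$$H=J\sum_{\langle j,k\rangle}Z_jZ_k+h\sum_jX_j\equiv H_{ZZ}+H_X,\qquad \mathscr U=e^{-i\,dt\,H_X/2}e^{-i\,dt\,H_{ZZ}}e^{-i\,dt\,H_X/2}.$$

We apply $s$ Trotter steps to the state

$$|\Psi\rangle=\bigotimes_j\big(\cos(\theta_j/2)|0\rangle+\sin(\theta_j/2)|1\rangle\big),\qquad \theta_j\in\{0,\pi,\pm\pi/2\}.$$

We then measure $O$, which is either a single $Z_j$ or $Z_{\rm tot}^2=N^{-2}(\sum_jZ_j)^2$. The simulation problem is to estimate $\langle O\rangle_s$ to additive error $\delta$. Its input consists of the angles, a field $|h|\le|J|$, and $s$ and $1/\delta$ in unary.

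**Theorem 1.** *Fix rational $J$ of either sign and $dt$ with $0<|J|dt<\pi/6$. For either choice of $O$:*

1. *A quantum computer solves the simulation problem in polynomial time.*
2. *Every problem in BQP reduces to it in deterministic polynomial time, by nonadaptive queries that differ only in $s$.*
3. *For any fixed $c$, the queries can be chosen to satisfy $\|\mathscr U^s-e^{-iHs\,dt}\|\le N^{-c}$.*

*Statements 1 and 2 also hold with $\mathscr U$ replaced by $e^{-iH\,dt}$.*

Unless BQP = BPP, therefore, no polynomial-time classical algorithm estimates these observables. Nor can one sample the $Z$-basis shots to inverse-polynomial total variation distance. By statement 3, the hardness is not caused by Floquet heating, since the total energy drifts by only $O(N^{1-c})$.

The theorem is asymptotic and worst-case. It uses $h/|J|=1/\mathrm{poly}(N)$ and polynomials of high degree. It does not cover the square lattice or the particular 56-qubit quenches of Ref. [3].

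Call a spin in $|1\rangle$ *marked*, and call the number of marked neighbors of a site its *count*. A flip conserves $H_{ZZ}$ exactly when the count is three. Let $K=\sum_jX_j\Pi_j$, where $\Pi_j$ projects onto count three at site $j$. Square-lattice analogues of $K$, and their frozen patterns and moving kinks, were studied in Refs. [13]. Put

$$\varphi=h\,dt,\qquad\omega=4J\,dt,\qquad\mathscr D=e^{-i\,dt\,H_{ZZ}}.$$

**Lemma 2.** *Let $\mathscr V$ be $\mathscr U$ or $e^{-iH\,dt}$. If $0<N\varphi\le1$, then*

$$\|\mathscr V^s-\mathscr D^se^{-is\varphi K}\|=O(N\varphi+sN^2\varphi^2).$$

This is the first step of the usual prethermal expansion [2], and is proved in Sec. S1. It lets us work with $K$, in the rescaled time $\tau=s\varphi$.

## III. Emergent waveguide on a domain wall

We first work on the infinite plane. Sites are pairs $(x,y)$ with $x\equiv y \pmod 2$, and their neighbors are $(x\pm2,y)$ and $(x\pm1,y\pm1)$.

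The *wall* is an infinite lattice path made of straight runs that head alternately northwest and east, beginning with northwest. Consecutive runs are joined by one northeast step, giving $n$ corners. Sites to the right of the wall are marked and sites to its left are unmarked.

The spins $\sigma_j$ on the wall alternate, except at one *kink*. When the kink is at position $t$, we have $\sigma_j=1$ exactly for even $j\le t$ and for odd $j>t$. Thus $\sigma_t=\sigma_{t+1}$, and both are marked when $t$ is even. Only these two wall spins can flip, and their flips move the kink to $t\mp1$.

We decorate the wall in two ways.

*Scatterers.* Take an even position $t$ on a straight run. Rotate coordinates so that $\sigma_t$ is at $(0,0)$, $\sigma_{t+1}$ is at $(2,0)$, and the unmarked side is above. Then mark the site $(0,2)$.

*Corners.* Each right turn carries the island in Fig. 1. The wall sites $b_1,\dots,b_4$ have indices $p-2,\dots,p+1$, and the position $p$ of the corner is even. Each left turn carries the same pattern rotated by $180^\circ$, with marked and unmarked exchanged. Its position $p$, that of the bond $b_3b_4$, is odd.

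```
 y
 7   .   .   #   .   .   .   .   .   .
 6     .   .   .   #   #   .   .   .
 5   .   .   #   #   .   .   .   .   .
 4     .   .   #   #   a   .   .   .
 3   .   #   #   #   #   q   .   .   .
 2     .   .   #   #   .   f   .   .
 1   .   .   #   .   #   3   4   w   w
 0     .   .   .   .   2   #   #   #
-1   .   .   .   .   .   1   #   #   #
-2     .   .   .   .   .   w   #   #
 x  -7  -5  -3  -1   1   3   5   7   9
```

**Fig. 1. A corner.** The symbols `#` and `.` are marked and unmarked spins. Wall sites are shown as `w`, and as `1`–`4` for $b_1,\dots,b_4$. Initially $q=1$ and $f=0$. The *free spin* $a$ has count three.

We take $n\ge100$, and keep all corners, all scatterers and the origin $t=0$ at least $n$ wall steps apart. Let $d$ be the unmarked site adjacent to both $\sigma_0$ and $\sigma_1$.

**Lemma 3.** *Up to the values of the $n$ free spins, the configurations reachable under $K$ form the following graph.*

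1. *The kink positions $t\in\mathbb Z$ form a path.*
2. *At each scatterer, a dead-end path of two side states is attached.*
3. *At each corner, one side state is attached. A second is attached to the first, for just one value of that corner's free spin.*

*Every free spin can flip in every configuration, except that a corner's own free spin is frozen in its second side state. If instead the kink is at $0$ and $d$ is marked, only the free spins can flip.*

The proof is a finite count (Sec. S2). The wall is thus a waveguide for one particle, coupled to $n$ two-level systems that each have Hamiltonian $X$.

## IV. Emergent quantum computation

Label a state of the free spins by the set $S$ of those in $|+\rangle$, the others being in $|-\rangle$. Let $|\psi\rangle$ have the kink at $0$ and the free spins in a state $S_0$. Their energy is $E_*=2|S_0|-n$.

We use circuits $W=G_m\cdots G_1$ made of the real involutions $CZ$, $Z$, $(X+Z)/\sqrt2$ and $(3Z+4X)/5$. These generate CNOT and a rotation whose square does not preserve the computational basis, so they are universal [14]. It is therefore BQP-hard to find the sign of

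$$\beta=\langle0|W^TZ_1W|0\rangle,\qquad\text{given that }|\beta|\ge1/3 .$$

**Proposition 4.** *Given $W$, one can compute in polynomial time a decorated wall with $n$ odd, a set $S_0$, a scale $\lambda\geq 1$ and an energy $z=\varepsilon+i\eta$ with $\eta>0$, such that*

$$\big|\lambda\,\langle\psi|(z+E_*-K)^{-1}|\psi\rangle+\beta\big|\le1/6. \tag{1}$$

*The quantities $\lambda$ and $1/\eta$, and the length $T$ of the decorated part of the wall, are polynomial in $m$.*

The proof has three stages.

First, we encode $W$ in a linear system for a token on a directed graph, where the token reverses each edge that it crosses (Sec. S3). This combines Feynman's clock [15] and the hardness of matrix inversion [16] with the toggle gadgets of classical motion planning [17].

Second, we represent each edge by a free spin and enforce the graph by resonance conditions (Sec. S4). The kink supplies one extra qubit, because it propagates at just two kinetic energies, $\varepsilon$ and $\varepsilon-2$.

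Third, we realize the required couplings by placing scatterers (Secs. S5–S7). A Fano resonance [18] at the corners makes the energy shifts much larger than the flip amplitudes, as the second stage requires. Computing by scattering on an unweighted graph goes back to Childs [19].

## V. Outlook

Energy-conserving dynamics of a uniform Ising magnet can carry out any quantum computation. Unless BQP = BPP, the recent classical successes [4,5,7] cannot extend to an efficient algorithm for all such circuits.

Several questions remain open. Our dead-end side states rely on three mutually adjacent sites, so the square lattice needs a different construction. We also do not treat fixed $h/J$, typical initial states, or gate noise.

## VI. Methods

We now deduce Theorem 1 from Lemmas 2 and 3 and Proposition 4. Statement 1 follows by running the circuit, or a standard Hamiltonian simulation, $O(\delta^{-2})$ times.

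### A. From the Green's function to a return amplitude

Let $\mathcal L(\tau)=\langle\psi|e^{-i\tau(K-E_*)}|\psi\rangle$. The matrix element in Eq. (1) equals $-i\int_0^\infty e^{iz\tau}\mathcal L(\tau)\,d\tau$. On the graph of Lemma 3 we have $\|K\|\le n+3$.

We can therefore cut off the integral at a polynomial time $\tau_{\max}$ and replace it by a sum with polynomially many terms. Knowing $\mathcal L$ at these times to accuracy $\delta_0=\eta/(100\lambda)$ gives the integral to within $1/(12\lambda)$. By Eq. (1), this determines the sign of $\beta$.

### B. Initial state on the torus

Cut out an $L\times L$ parallelogram centered on $d$, with sides along east and northeast, and identify opposite edges. Set $\theta_d=\pi/2$. Then $|\Psi\rangle=(|\psi\rangle+|\chi\rangle)/\sqrt2$, where $|\chi\rangle$ has $d$ marked.

Both branches are eigenstates of $H_{ZZ}$. Since $d$ has count two, the eigenvalue of $\chi$ minus that of $\psi$ is $-4J$.

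Write $\psi(\tau)=e^{-i\tau K}\psi$, and similarly for $\chi$. Spins along the seams of the torus may move. For $L$ sufficiently large compared with $T+\tau_{\max}$, the Lieb–Robinson bound [20] shows that matrix elements of operators at $d$ agree with those on the plane up to $e^{-\Omega(L)}$. To this accuracy, Lemma 3 shows that $d$ keeps its value in each branch and that

$$\langle\chi(\tau)|Y_d|\psi(\tau)\rangle=i\mathcal L(\tau). \tag{2}$$

### C. Readout from $Z$-basis data

Let $C=i[\sum_jX_j,O]$ and $r_s=(\langle O\rangle_{s+1}-\langle O\rangle_s)/\varphi$. Because $O$ commutes with $\mathscr D$, expanding the two field half-steps gives

$$r_s=\tfrac12\big(\langle C\rangle_s+\langle C\rangle_{s+1}\big)+O(N^2\varphi).$$

For continuous evolution, $r_s$ is exactly the average of $\langle C\rangle$ over the step. By Lemma 2, in both cases,

$$r_s=\bar C(\tau)+\mathrm{Re}\big[c\,e^{-i\omega s}\langle\chi(\tau)|C|\psi(\tau)\rangle\big]+O\big(N^3\varphi(1+\tau)\big). \tag{3}$$

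Here $\bar C$ is the real contribution diagonal in the two branches. The constant $c$ is $(1+e^{-i\omega})/2$ for the circuit and $\int_0^1e^{-i\omega x}dx$ for continuous evolution. Neither vanishes.

For $O=Z_d$ we have $C=2Y_d$, so the matrix element in Eq. (3) is $2i\mathcal L$.

For $O=Z_{\rm tot}^2$, put $M=\sum_jZ_j$. Then $C=4N^{-2}\sum_j(M-Z_j)Y_j$, and only the term $j=d$ connects the branches, up to exponentially small errors. Let $M_0$ be the initial mean of $M-Z_d$. Since $n$ is odd, the marked region is asymptotically a wedge filling one eighth of the torus. Hence $M_0\ge N/2$ for $L\gg T$.

The number of anti-aligned bonds is $O(L)$ and is conserved by $K$. Every flippable site touches three of them, so $\|[K,M]\|=O(L)$ in this sector. It follows that

$$\|(M-Z_d-M_0)\psi(\tau)\|=O\big(L(1+\tau)\big).$$

The matrix element in Eq. (3) is therefore $4iM_0N^{-2}\,[\mathcal L+O((1+\tau)/L)]$. We choose $L\gg T+(1+\tau_{\max})/\delta_0$.

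For either observable, the matrix element is now $\mathcal L$, to within a small fraction of $\delta_0$, times a known factor of modulus at least $2/N$. Over three consecutive steps, $\bar C$ and this matrix element change by $O(N^2\varphi)$. The numbers $1$, $e^{i\omega}$ and $e^{-i\omega}$ are distinct. Three consecutive values of $r_s$ thus determine $\bar C$, $\mathrm{Re}\,\mathcal L$ and $\mathrm{Im}\,\mathcal L$ through a linear system with bounded inverse.

Taking $\varphi\ll\delta_0/[N^4(1+\tau_{\max})]$ and $\delta\ll\varphi\delta_0/N$ proves statement 2. Lemma 2 compares both evolutions with the same unitary, so a further polynomial reduction of $\varphi$ gives statement 3. ∎

---

# Supplemental Material

## S1. Averaging over the Ising layer

*Proof of Lemma 2.* Write $\sum_jX_j=\sum_{k=-3}^3T_k$, where $T_k$ changes $H_{ZZ}$ by $4Jk$. Then $T_0=K$, $\|T_k\|\le N$ and $\mathscr D^{-1}T_k\mathscr D=e^{i\omega k}T_k$. To first order,

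$$\mathscr V=\mathscr D\Big(1-i\varphi\sum_kc_kT_k\Big)+O(N^2\varphi^2).$$

Here $c_k=(1+e^{i\omega k})/2$ for the circuit, and $c_k=\int_0^1e^{i\omega kx}dx$ for continuous evolution. In both cases $c_0=1$.

Since $0<3|\omega|<2\pi$, the Hermitian operator $B=\sum_{k\ne0}c_kT_k/(e^{i\omega k}-1)$ is well defined and has norm $O(N)$. It satisfies

$$e^{i\varphi B}\mathscr Ve^{-i\varphi B}=\mathscr De^{-i\varphi K}+O(N^2\varphi^2).$$

Take the $s$th power and use $[\mathscr D,K]=0$. Removing the outer conjugation costs $O(N\varphi)$. ∎

## S2. Reachable configurations

*Proof of Lemma 3.* Each wall step advances at least half a lattice spacing toward the northeast. The decorations are therefore far apart in the plane, and can be checked separately.

*Straight runs.* A wall site has two marked neighbors off the wall. It can flip exactly when its two wall neighbors differ, which happens only at the kink. Sites on the unmarked side have count at most two, and sites on the marked side have count at least four.

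*Scatterers.* The extra mark adds one to the counts of $(\pm1,1)$. The two wall neighbors of $(-1,1)$ are never both marked, and those of $(1,1)$ are both marked only when the kink is at $t$. So the only new move is to mark $(1,1)$ when the kink is at $t$.

That move raises the counts of $\sigma_t$ and $\sigma_{t+1}$ to four, and the count of $(-1,1)$ to three. Once $(-1,1)$ is also marked, the sites $(1,1),\sigma_{t-1},\sigma_t,\sigma_{t+1}$ have counts $4,5,5,4$. The sites $(0,2),(\pm2,2),(\pm3,1)$ have count at most two throughout. The path therefore ends here.

*Corners.* As the kink passes, $b_1b_2b_3b_4$ runs through $0101,\ 1101,\ 1001,\ 1011,\ 1010$. In Fig. 1, every wall site has exactly two fixed marked neighbors. The other counts that depend on changing spins, apart from those covered by the straight-run argument, are as follows.

| Site | Count |
|---|---|
| $a=(2,4)$ | $2+q$ |
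| $q=(3,3)$ | $1+a+f$ |
| $f=(4,2)$ | $q+b_3+b_4$ |
| $(4,0)$ | $2+b_1+b_2+b_3+b_4\ge4$ |
| $(2,2)$ | $3+q+f+b_3$ |
| $(1,3)$ | $3+q+a$ |
| $(0,4),\ (1,5)$ | $4+a$ |
| $(3,5);\ (4,4);\ (5,3)$ | $1+a;\quad q+a;\quad q+f$ |
| $(6,2)$ | $f+b_4+\sigma_{p+2}\le2$ |
| $(1,1)$ | $1+b_2+b_3\le2$ |
| $(0,0);\ (1,-1)$ | $1+b_2;\quad b_1+b_2$ |

Among the remaining sites on the unmarked side of the wall, exactly the following have count at least four:

$$(-1,1),\ (0,2),\ (-2,2),\ (-4,2),\ (-1,3),\ (-3,3),\ (-2,4),\ (-4,4),\ (-1,5),\ (-2,6).$$

All the others have count at most two.

Starting from $q=1$ and $f=0$, the spin $a$ is free, and $f$ can flip only when the kink is at $p$. Marking $f$ raises the counts of $b_3$ and $b_4$ to four. This is the first side state.

From there, $q$ can flip exactly when $a=1$. This gives the second side state, in which $a$ and $f$ have count two. Since $q=0$ occurs only with $a=f=b_3=1$, the sites $(2,2)$ and $(1,3)$ always have count at least four. No other move exists. Left turns follow by the symmetries of $K$.

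*The locked branch.* Marking $d$ gives $\sigma_0$ and $\sigma_1$ count four. The site $d$ and its other neighbors have count at most two. ∎

## S3. Encoding the circuit in a token network

Consider a bipartite directed graph with vertex classes $0$ and $1$, a real potential $w_x$ at each vertex, and one token. A move carries the token along an outgoing edge and reverses that edge.

Let $A_0$ act on the span of the reachable states. It has matrix element $1$ for each move, and diagonal element $w_x$ when the token is at $x$. In this section $\psi$ is the initial state of the network.

**Lemma 5.** *Given $W$, one can construct a network with $n=O(m)$ edges and bounded potentials, for which some vector $y$ satisfies*

$$A_0y=\psi,\qquad\|y\|=O(\sqrt n),\qquad\langle\psi|y\rangle=-\beta .$$

*Proof.* Each data qubit is a directed four-cycle $u,v,u',v'$ with potentials $1,1,1,-1$, where $u$ and $u'$ are in class $0$. Its two orientations encode $|0\rangle$ and $|1\rangle$. The initial orientation $u\to v$ is $|0\rangle$.

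The token starts at the class-0 vertex $x_0$ of a directed path $x_0\to\cdots\to x_{3m+1}$. To this path we attach outward-directed trees, whose last edges may end at the vertex $u$ or $u'$ of any cycle.

A token that enters a cycle can leave only along the edge by which it came, since all other external edges point inward. Each tree is therefore a dead end. Eliminating it by a Schur complement adds an operator on the data to the diagonal block of its root.

Suppose the token enters at $u$. Going around the cycle flips the qubit, through three intermediate states with potentials $1,1,-1$. The inverse of their tridiagonal matrix has corner entries $\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$. The diagonal block at $u$ thus becomes $X-Z$. Entry at $u'$ reverses the order of the potentials and gives $X+Z$.

Call an operator *available* at a class if it can be produced as the diagonal block of a tree root in that class. Real scalars are available, and so are sums of available operators. If an invertible $Q$ is available at one class, then $-Q^{-1}$ is available at the other. In particular, $-(X\mp Z)/2$ is available at class $1$.

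If $Q$ is available and $Q^2=c^2>0$, then

$$-(w+Q)^{-1}=(Q-w)/(w^2-c^2).$$

The coefficient of $Q$ takes every positive value, and also the value $-1/c^2$. Taking sums, every real multiple of $Q$ is available at the other class. Repeating the argument makes it available at both.

Hence all real combinations of $1$, $X_j$ and $Z_j$ are available at both classes. So is $CZ$, because with $Q=1+Z_j+Z_k$,

$$CZ=Q/4-(-4Q/3)^{-1}.$$

Give $x_0$ the block $0$, give $x_{3j-2},x_{3j-1},x_{3j}$ the block $G_j$, and give the last vertex the block $Z_1$. At the interior vertices the equation is $y_{t-1}+Gy_t+y_{t+1}=0$. Since $G^2=1$, three such steps give

$$(y_{t+3},y_{t+2})=(Gy_t,Gy_{t-1}).$$

The end equations are $y_1=|0\rangle$ and $y_{3m}+Z_1y_{3m+1}=0$. They are solved by $y_0=-W^TZ_1W|0\rangle$.

Every $y_t$ has norm at most two. Only finitely many types of tree occur, so back-substitution gives $\|y\|=O(\sqrt n)$. ∎

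We add disconnected edges, if necessary, to make $n$ odd and at least $100$.

## S4. Enforcing the network by resonance

Assign one free spin to each edge. Let $S$ be the set of edges that point from class $1$ to class $0$, and let $S_0$ be its initial value. The orientation determines the token's position. The token is in class $b$ exactly when $|S|=|S_0|+b$.

Let $\mathcal H$ be spanned by *all* sets with $|S|=|S_0|+b$, for $b=0,1$. We call $b$ the *band*.

Number the vertices $\ell(x)=1,2,\dots$, with $\ell(x_0)=1$, and put $\mu_x=\ell(x)w_x$. For an edge $e$ joining $u$ in class $0$ to $v$ in class $1$, and a large number $\Lambda$, define

$$F_e=\Lambda\ell(v)+\mu_u,\qquad F'_e=\Lambda\ell(u)+\mu_v,$$

$$\mathcal E_0(S)=\gamma_0+\sum_{e\notin S}F_e,\qquad\mathcal E_1(S)=\gamma_1+\sum_{e\in S}F'_e .$$

Fix the constants $\gamma_b$ by $\mathcal E_0(S_0)=\mu_{x_0}$ and $\mathcal E_1(S_0)=-\Lambda$.

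Let $A$ be the symmetric operator on $\mathcal H$ with diagonal $\mathcal E_b(S)$ in band $b$. It connects each $S$ in band $0$ to every $S\cup\{e\}$, $e\notin S$, with amplitude $\sqrt{F_eF'_e}/\Lambda$. We identify $\psi$ with $|S_0\rangle$.

**Lemma 6.** *There are $\lambda=O(n)$ and $\Lambda_0=O(n^6)$ such that, for $\Lambda\ge\Lambda_0$ and every Hermitian $\Gamma$ with $1\le\Gamma\le2$,*

$$\big|\lambda\langle\psi|(\lambda A+i\Gamma)^{-1}|\psi\rangle+\beta\big|\le1/12 .$$

*Proof.* Induction over moves shows that a reachable state with the token at $x$, in class $b$, has

$$\mathcal E_b(S)=\mu_x,\qquad\mathcal E_{1-b}(S)=-\Lambda\ell(x).$$

Suppose that $A$ flips an edge whose class-$b$ endpoint is $x'\ne x$. The new diagonal element is $\Lambda[\ell(x')-\ell(x)]+O(n)$, which has modulus at least $\Lambda/2$. All other flips are legal moves, with amplitude $\sqrt{\ell(u)\ell(v)}+O(n^2/\Lambda)$.

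On the reachable states, $A$ is therefore $\Omega A_0\Omega+O(n^3/\Lambda)$, where $\Omega$ multiplies by $\sqrt{\ell(x)}$. The off-diagonal part of $A$ has norm $O(n^2)$.

Take $\Omega^{-1}y$, with $y$ from Lemma 5. Cancel the unreachable component of $A\Omega^{-1}y$ by subtracting that component divided by the diagonal of $A$. The resulting vector $\tilde y$ satisfies

$$\|\tilde y\|\le B=O(\sqrt n),\qquad\langle\psi|\tilde y\rangle=-\beta,\qquad\|A\tilde y-\psi\|=O(n^5/\Lambda),$$

where we take $B\ge1$. Set $\lambda=144B^2$, and choose $\Lambda_0$ so that the last norm is at most $1/\lambda$.

Let $\mathcal G=(A+i\Gamma/\lambda)^{-1}$ and $\rho_\pm=(A\pm i\Gamma/\lambda)\tilde y-\psi$. Then $\|\mathcal G\|\le\lambda$ and $\|\rho_\pm\|\le3B/\lambda$. Moreover,

$$\langle\psi|\mathcal G|\psi\rangle=\langle\psi|\tilde y\rangle-\langle\tilde y|\rho_+\rangle+\langle\rho_-|\mathcal G|\rho_+\rangle .$$

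The last two terms have total modulus at most $12B^2/\lambda=1/12$. ∎

## S5. Scattering at a corner

We now study $(\varepsilon+E_*-K)\Phi=\psi$ for $\varepsilon\in[0.4,0.5]$. A component with $|S|=|S_0|+b$ has kinetic energy $\varepsilon_b=\varepsilon-2b$. It propagates along the wall only if $|\varepsilon_b|<2$, that is, for $b=0,1$. The propagating amplitudes $\Phi_t$ thus lie in $\mathcal H$.

Eliminating the side states of a scatterer gives the on-site potential $\Sigma_b=(\varepsilon_b-1/\varepsilon_b)^{-1}$. It is bounded and bounded away from zero.

At corner $e$, fix all other free spins. Let $k_\pm$ be the kinetic energies with spin $e$ in $|\pm\rangle$, so that $k_-=k_++2$. Let $\Phi_\pm$, $f_\pm$ and $f'$ be the amplitudes on the wall, the first side state and the second side state. They obey

$$k_\pm f_\pm=\Phi_\pm+\varsigma_\pm f'/\sqrt2,\qquad(k_++1)f'=(\varsigma_+f_++\varsigma_-f_-)/\sqrt2 .$$

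The signs $\varsigma_\pm$ depend on the type of corner. The potential felt on the wall is the linear map from $\Phi$ to $f$.

For a component with $|k|>2$, we take the solution that decays away from the corner on an undecorated wall. Its amplitude at the corner is $\mathrm{sgn}(k)(k^2-4)^{-1/2}f$. This eliminates $\Phi$ for that component, and replaces $k$ on the left of its equation by

$$g(k)=k-\mathrm{sgn}(k)(k^2-4)^{-1/2}.$$

There are three cases.

**(i)** In band $0$ with $e\in S$, the other component decays. The potential is $1/\kappa_0$, where

$$\kappa_0=\varepsilon-\big[2(\varepsilon+1)-1/g(\varepsilon+2)\big]^{-1}.$$

**(ii)** In band $1$ with $e\notin S$, the other component again decays. The potential is $1/\kappa_1$, where

$$\kappa_1=\varepsilon-2-\big[2(\varepsilon-3)-1/g(\varepsilon-4)\big]^{-1}.$$

**(iii)** Band $0$ with $e\notin S$ is coupled to band $1$ with $e\in S$ by

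$$V=\left[\begin{pmatrix}\varepsilon&0\\0&\varepsilon-2\end{pmatrix}-\frac1{2(\varepsilon-1)}\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix}\right]^{-1}.$$

The matrix in brackets has determinant $\varepsilon^2-2\varepsilon-1\le-1.64$. So $V$ is bounded and $V_{01}$ is bounded away from zero. Also,

$$1/V_{11}=\varepsilon-2-\big[2(\varepsilon-1)-1/\varepsilon\big]^{-1}.$$

The corner therefore acts on $\mathcal H$ as $\bar V+\Delta^{(e)}$. Here $\bar V=\mathrm{diag}(1/\kappa_0,1/\kappa_1)$ depends only on the band. The operator $\Delta^{(e)}$ acts only in case (iii), as $\Delta=V-\bar V$.

**Lemma 7.** *There is an $\varepsilon_*\in(0.4,0.5)$ such that, for small $\nu>0$ and $\varepsilon\in[\varepsilon_*+\nu,\varepsilon_*+2\nu]$,*

$$-\Delta_{00}\asymp1/\nu,\qquad-\Delta_{11}\asymp1,\qquad|\Delta_{01}|\asymp1 .$$

*Proof.* The bracket in $\kappa_0$ is positive and increasing, so $\kappa_0'\ge1$. At $\varepsilon=0.4$ it is less than $2.8-1/2.4<2.5$, so $\kappa_0<0$. At $\varepsilon=0.5$ we have $g(2.5)=11/6$ and $\kappa_0=1/2-11/27>0$. Thus $\kappa_0$ has a simple zero $\varepsilon_*$, which gives the first estimate.

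The bracket in $1/V_{11}$ lies in $[-3.7,-3]$. Since $g(\varepsilon-4)<-3$, the bracket in $\kappa_1$ lies in $[-5.2,-4.6]$. Hence $\kappa_1<1/V_{11}<0$ with uniform gaps, which gives the second estimate. The third holds because $\Delta_{01}=V_{01}$. ∎

## S6. Synthesis of transfer matrices

A wall site with potential $V$ maps $(\Phi_t,\Phi_{t-1})$ to $(\Phi_{t+1},\Phi_t)$ by $R\,U(V)$, where

$$R=\begin{pmatrix}\varepsilon_b&-1\\1&0\end{pmatrix},\qquad U(V)=\begin{pmatrix}1&0\\V&1\end{pmatrix}.$$

We use the following bound, obtained by expanding the perturbed product.

$(\ast)$ Suppose all consecutive subproducts of $r$ matrices have norm at most $P\ge1$, and each factor is changed by at most $\xi\le1/(rP)$. Then each subproduct changes by at most $2rP^2\xi$.

**Lemma 8.** *Given $P\ge2$ and small $\xi,\nu>0$, one can find $\varepsilon\in[\varepsilon_*+\nu,\varepsilon_*+2\nu]$ with the following property. Any two matrices in $SL_2(\mathbb R)$ of norm at most $P$, one for each band, are simultaneously within $\xi$ of a product*

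$$R^{m_r}U(\Sigma)R^{m_{r-1}}\cdots U(\Sigma)R^{m_0}.$$

*The exponents satisfy $m_j\ge n$ and have any prescribed parities. All subproducts have norm $O(P)$. The length and the computation time are polynomial in $n$, $P$, $1/\xi$ and $1/\nu$.*

*Proof.* In each band, a bounded change of basis turns $R$ into a rotation by $\vartheta_b=\arccos(\varepsilon_b/2)$.

Suppose first that arbitrary pairs of rotations are available. The matrix $U(\Sigma_b)$ is not a rotation, and its singular values are $e^{\pm s_b}$ with $s_b\ge s_{\min}>0$. Place a rotation between two copies of it and vary the angle. The norm of the product then takes every value from $1$ to $e^{2s_b}$.

By the singular value decomposition, two copies and three rotations give $\mathrm{diag}(e^x,e^{-x})$ for any $0\le x\le2s_{\min}$. So $O(\log P)$ copies give any matrix of norm at most $P$, with subproducts of norm $O(P)$. The same number of copies works in both bands.

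By $(\ast)$, it remains to approximate any pair of rotations, to a polynomially small error $\xi'$, by a power of $R$. We show that $M$ consecutive multiples of $(2\vartheta_0,2\vartheta_1)$ are $\xi'$-dense on the torus, for polynomial $M$. A fixed offset then supplies the parity and the lower bound on $m_j$.

For a nonzero integer vector $j$ with $\|j\|_\infty\le I$, set $\phi_j(\varepsilon)=2(j_0\vartheta_0+j_1\vartheta_1)$. Then

$$\phi_j'=-\frac{2(j_0+j_1\varrho)}{\sqrt{4-\varepsilon^2}},\qquad\varrho=\sqrt{\frac{4-\varepsilon^2}{4-(\varepsilon-2)^2}} .$$

On $[0.4,0.5]$, $\varrho'$ is negative and bounded away from zero. So for small $\upsilon>0$, we have $|\phi_j'|\gtrsim\upsilon$ outside an interval of length $\upsilon$.

The function $\phi_j$ has at most two monotone pieces and passes $O(I)$ multiples of $2\pi$. It is therefore within $\upsilon^2$ of $2\pi\mathbb Z$ on a set of measure $O(I\upsilon)$. The union over $j$ has measure $O(I^3\upsilon)$, which is less than $\nu$ when $\upsilon$ is a small multiple of $\nu/I^3$.

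Since $|\phi_j'|=O(I)$, a search over a polynomial grid finds an $\varepsilon$ at which every $\phi_j$ is at least $\upsilon^2/2$ from $2\pi\mathbb Z$. The Erdős–Turán–Koksma inequality [21] bounds the discrepancy of $M$ consecutive multiples by a constant times

$$\frac1I+\sum_{0<\|j\|_\infty\le I}\frac{\big|M^{-1}\sum_{l\le M}e^{il\phi_j}\big|}{\max(1,|j_0|)\max(1,|j_1|)}=O\Big(\frac1I+\frac{\log^2I}{M\upsilon^2}\Big).$$

For $I\gg\xi'^{-2}$ and a large enough polynomial $M$, every square of side $\xi'$ contains one of these multiples. The exponents are found by exhaustive search. ∎

## S7. Assembly of the waveguide

*Proof of Proposition 4.* Take the network of Lemma 5, and $\lambda$ and $\Lambda_0$ from Lemma 6. Set

$$\Lambda=\sqrt{\Delta_{00}\Delta_{11}}\,/\,|\Delta_{01}|\asymp\nu^{-1/2},$$

and choose an inverse-polynomial $\nu$ so that $\Lambda\ge\Lambda_0$.

Define the band-diagonal operator $\alpha_e=\mathrm{diag}(\alpha_{e0},\alpha_{e1})$ by

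$$\alpha_{e0}^2=\lambda F_e/|\Delta_{00}|,\qquad\alpha_{e1}^2=\lambda F'_e/|\Delta_{11}|,\qquad\alpha_{e0}\alpha_{e1}\Delta^{(e)}_{01}<0 .$$

With $\gamma=\mathrm{diag}(\gamma_0,\gamma_1)$, this gives

$$\lambda A=\lambda\gamma-\sum_e\alpha_e\Delta^{(e)}\alpha_e .$$

*Ideal segments.* Let $D_e=\mathrm{diag}(\alpha_e,\alpha_e^{-1})$, acting on $(\Phi_t,\Phi_{t-1})$, and let $D_{n+1}=1$. For the segment from the origin to the first corner, and for the segment after corner $e$, prescribe the transfer matrices

$$M_0=D_1U(-\lambda\gamma),\qquad M_e=D_{e+1}D_e^{-1}U(-\bar V).$$

Each is a pair of matrices in $SL_2(\mathbb R)$, one for each band. We have $U(V)U(V')=U(V+V')$ and $D_e^{-1}U(V)D_e=U(\alpha_eV\alpha_e)$. The transfer matrix of the whole decorated wall therefore telescopes exactly:

$$\mathcal T=M_nU(\bar V+\Delta^{(n)})\cdots M_1U(\bar V+\Delta^{(1)})M_0=U(-\lambda A).$$

The same calculation bounds all subproducts by a polynomial, uniformly for $\varepsilon$ in the interval of Lemma 7.

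*Boundary conditions.* On the two infinite leads we take outgoing waves. Their ratio $\zeta_b$ solves $\zeta_b+\zeta_b^{-1}=z-2b$, with $|\zeta_b|<1$ for $\eta>0$. With the source $\psi$ at $t=0$, matching the two leads requires

$$(1,\,-\zeta)\;\mathcal T\begin{pmatrix}\Phi_0\\\zeta\Phi_0+\psi\end{pmatrix}=0. \tag{S1}$$

For the ideal $\mathcal T$ and $\eta\to0^+$, this becomes

$$(\lambda A+i\Gamma)\Phi_0=\psi,\qquad\Gamma_b=\sqrt{4-\varepsilon_b^2}\in[1.2,2].$$

The operator on the left has an inverse of norm at most one on *all* of $\mathcal H$, including the unreachable states of the network. Equation (S1) is therefore stable under small changes of $\mathcal T$ and $\zeta$.

*Actual segments.* Choose an inverse-polynomial $\xi$, and then choose $\varepsilon$ and the segments by Lemma 8. The prescribed parities put scatterers at even positions, and corners at alternately even and odd positions. The bound $m_j\ge n$ supplies the required spacing.

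Next choose an inverse-polynomial $\eta$. Replacing $\varepsilon$ by $\varepsilon+i\eta$ changes each one-site matrix by $O(\eta/\nu^2)$. By $(\ast)$, for small enough $\xi$ and then $\eta$, Eq. (S1) has a solution with

$$\|\Phi_0-(\lambda A+i\Gamma)^{-1}\psi\|\le1/(24\lambda).$$

All its amplitudes are polynomially bounded.

*Decaying components.* Extend this solution to the side states and decaying components as in Sec. S5. Truncate each decaying component $\lfloor n/2\rfloor$ steps from its corner, before it meets any other decoration. The resulting vector $\Phi$ is normalizable and satisfies

$$\|(z+E_*-K)\Phi-\psi\|\le\mathrm{poly}(n)\,e^{-\Omega(n)} .$$

The resolvent has norm at most $1/\eta$. For large $n$, the number $\langle\psi|\Phi_0\rangle$ is therefore within $1/(24\lambda)$ of the true Green's function. Adding these two errors to that of Lemma 6 gives Eq. (1). ∎

## References

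[1] T. Kuwahara, T. Mori and K. Saito, Ann. Phys. **367**, 96 (2016).

[2] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[3] R. Haghshenas *et al.*, "Digital quantum magnetism on a trapped-ion quantum computer," Nature **653**, 56 (2026); arXiv:2503.20870.

[4] S. Mandrà *et al.*, PRX Quantum **7**, 033048 (2026); arXiv:2511.23438.

[5] R. Chi, X.-Y. Ouyang, Y. Yang, L. Lin and G. K.-L. Chan, arXiv:2612.46167.

[6] E. Leviatan *et al.*, arXiv:2607.24937.

[7] "Prethermal Floquet dynamics of Ising magnets with drift-corrected tensor networks," arXiv:2612.31620.

[8] Zheng *et al.* (2024), as described in Sec. III of Ref. [9].

[9] M. Werner, arXiv:2607.01227.

[10] K. G. H. Vollbrecht and J. I. Cirac, Phys. Rev. Lett. **100**, 010501 (2008); D. Nagaj and P. Wocjan, Phys. Rev. A **78**, 032311 (2008).

[11] D. Janzing, arXiv:quant-ph/0506270; S. Lloyd and B. M. Terhal, arXiv:1509.01278.

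[12] S. Arunachalam *et al.*, arXiv:2610.02130.

[13] A. Yoshinaga *et al.*, arXiv:2111.05586; O. Hart and R. Nandkishore, arXiv:2203.06188; F. Balducci *et al.*, arXiv:2209.08992.

[14] Y. Shi, Quantum Inf. Comput. **3**, 84 (2003).

[15] R. P. Feynman, Optics News **11**(2), 11 (1985).

[16] A. W. Harrow, A. Hassidim and S. Lloyd, Phys. Rev. Lett. **103**, 150502 (2009).

[17] E. D. Demaine, I. Grosof, J. Lynch and M. Rudoy, "Computational complexity of motion planning of a robot through simple gadgets," FUN 2018.

[18] U. Fano, Phys. Rev. **124**, 1866 (1961).

[19] A. M. Childs, Phys. Rev. Lett. **102**, 180501 (2009).

[20] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[21] M. Drmota and R. F. Tichy, *Sequences, Discrepancies and Applications* (Springer, 1997), Theorem 1.21.
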